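\documentclass[leqno,12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[A short proof of optimal jet extension]{A short proof of the optimal $L^2$ extension theorem for jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A10, 32A36, 32D15, 32W05}
\keywords{$L^2$ extension, jets, optimal constant, H\"ormander's estimate}

\begin{abstract}
We deduce Hosono's optimal $L^2$ extension theorem for jets directly from H\"ormander's estimate.
Applied to a minimal extension, that estimate shows that the minimal $L^2$ integrals $m_j$ with the extra factor $(1-e^G)^j$ satisfy $m_0\leq 2m_1\leq 3m_2\leq\cdots$. The theorem follows by letting $j\to\infty$.
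\end{abstract}

\maketitle

\section{Introduction}

The {\it $L^2$ extension theorem} of Ohsawa and Takegoshi \cite{OT} extends holomorphic functions from a submanifold of a pseudoconvex domain, with a bound that does not depend on the plurisubharmonic weight.
The best constant was found by B{\l}ocki \cite{Blo} and Guan-Zhou \cite{GZ}, and Berndtsson-Lempert \cite{BL} derived it again from Berndtsson's positivity theorem \cite{Ber}.
Versions for jets were proved by Popovici \cite{Pop}, Demailly \cite{Dem2} and McNeal-Varolin \cite{MV}, and Hosono \cite{Hos1} obtained one with optimal constant.
The aim of this note is to give a short proof of Hosono's theorem in which the only $\dbar$-estimate is the classical one of H\"ormander.

We recall the setting.
Let $D\subset\C^n$ be a bounded pseudoconvex domain, $S\subset D$ a closed complex submanifold of codimension $k\geq1$ with ideal sheaf $\I_S$, and $\phi$ a continuous plurisubharmonic function on $D$.
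Let $G<0$ be plurisubharmonic on $D$ and continuous on $D\setminus S$.
Suppose that each point of $S$ lies in a chart $U$ with coordinates $(z',z'')\in\C^k\times\C^{n-k}$ in which
\begin{equation}\label{eq:chart}
S\cap U=\{z'=0\},\qquad G=\log|z'|^2+\gamma\quad\text{with $\gamma$ continuous}.
\end{equation}
For an integer $p\geq1$, the quotient $J^{(p-1)}:=\I_S^{p-1}/\I_S^p$ is a vector bundle on $S$.
In a chart as above, an element $f_x$ of its fiber at $x$ is a homogeneous polynomial of degree $p-1$ in $z'$, and its norm is defined by
\begin{equation}\label{eq:metric}
|f_x|^2_{J^{(p-1)}}:=\lim_{t\to-\infty}\int_{U_x\cap\{t<G<t+1\}}|f_x|^2e^{-\phi-(p+k-1)G}\,dV_{U_x}.
\end{equation}
Here $U_x$ is the slice $\{z''=z''(x)\}$, and $dV_{U_x}$ is determined by $dV_{U_x}\,dV_S=d\lambda$, where $d\lambda$ is Lebesgue measure and $dV_S$ is the Euclidean volume form of $S$.
We write $A^2(S,J^{(p-1)})$ for the space of holomorphic sections $f$ for which $\|f\|^2_{J^{(p-1)}}:=\int_S|f|^2_{J^{(p-1)}}dV_S$ is finite.

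\begin{theorem}[{\cite[Theorem 1.1]{Hos1}}]\label{thm:main}
Each $f\in A^2(S,J^{(p-1)})$ is the image of a function $F\in H^0(D,\I_S^{p-1})$ that satisfies
$$\int_D|F|^2e^{-\phi-(p+k-2)G}\,d\lambda\leq\|f\|^2_{J^{(p-1)}}.$$
\end{theorem}

The constant cannot be lowered, as the unit disc with $S=\{0\}$, $G=\log|z|^2$ and $\phi=0$ shows.
Hosono assumes $p\geq2$. The case $p=1$ is the optimal extension theorem for functions, which is proved here at the same time.

The proof in \cite{Hos1} passes to dual norms, deduces their log-convexity from the optimal theorem for functions, and then analyzes their asymptotics.
Hosono later shortened the last step \cite{Hos2}, but that argument still needs Berndtsson's theorem for singular weights, a dense family of functionals and a growth estimate for their norms.
More general optimal theorems were obtained by Zhou-Zhu \cite{ZZ} from refined $\dbar$-estimates, and by Xu-Zhou \cite{XZ}, who sharpen a coarse estimate by Guan's concavity \cite{Gua} or by B{\l}ocki's tensor power trick.
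For functions there are also recent proofs through division theorems \cite{Alb,Tak,LMNZ}.

None of these tools is used below.
On a relatively compact subdomain, let $m_j$ be the least value of $\int|F|^2(1-e^G)^je^{-\phi-(p+k-2)G}d\lambda$ among the extensions $F$ of $f$.
One application of H\"ormander's estimate, to $e^G(1-e^G)^{-1}$ times the minimizer, gives
\begin{equation}\label{eq:recursion}
j\,m_{j-1}\leq(j+1)\,m_j\qquad(j\geq1).
\end{equation}
Hence $m_0\leq(j+1)m_j$ for all $j$. Since $(j+1)(1-e^G)^j$ concentrates on $S$ as $j\to\infty$, this yields $m_0\leq\|f\|^2_{J^{(p-1)}}$.

Two of the ideas involved are borrowed.
Concentrating the weight on $S$ through a monotone family is the plan of \cite{BL}, and testing at the end against one fixed extension comes from \cite{MV,Hos2}.
Multiplying a minimizer by a function, so that it stays orthogonal to holomorphic functions for a new weight, is the device of Berndtsson-Charpentier \cite{BC}.
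It was brought to extension problems by Chen \cite{Che} and used in \cite{Blo}.
Those papers apply it to the solution of a $\dbar$-equation produced by a cut-off; we apply it to the minimal extension itself.
The function $-\log(1-e^G)$, which enters our weight, is also familiar from \cite{Blo,GZ}.
What is new, to our knowledge, is the recursion \eqref{eq:recursion} and its proof.

In \S2 we compute the metric \eqref{eq:metric} in polar coordinates.
In \S3 we prove \eqref{eq:recursion} and Theorem \ref{thm:main}.

\section{The metric on the jet bundle}

From now on we put
$$\Phi:=\phi+(p+k-2)G.$$
This function is plurisubharmonic on $D$ and continuous on $D\setminus S$.
For an open set $W$ and a weight $\Psi$, we denote by $A^2(W,\Psi)$ the space of holomorphic functions in $L^2(W,e^{-\Psi}d\lambda)$.

\begin{proposition}\label{prop:local}
Let $W\subset D$ be open.
\begin{itemize}
\item[(1)] The limit \eqref{eq:metric} exists and defines a continuous Hermitian metric that does not depend on the chart.
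\item[(2)] If $F\in H^0(W,\I_S^{p-1})$ has image $f$ in $J^{(p-1)}$, then $|F|^2e^{-\Phi}$ is locally integrable on $W$, and for every $\chi\in C_c(W)$,
$$\lim_{j\to\infty}\ j\int_W\chi\,|F|^2(1-e^G)^je^{-\Phi}\,d\lambda=\int_S\chi\,|f|^2_{J^{(p-1)}}\,dV_S.$$
\item[(3)] $A^2(W,\Phi+G)\subset H^0(W,\I_S^p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a small chart $U=\{|z'|^2<\tau_0\}\times(S\cap U)$, relatively compact in one that satisfies \eqref{eq:chart}, and denote its points by $(z',x)$.
Then $dV_{U_x}=a\,d\lambda(z')$ with $a$ positive and continuous on $\overline U$.
Write $z'=\sqrt\tau\,u$ with $|u|=1$, so that $e^G=\tau e^\gamma$ and $d\lambda(z')=\frac12\tau^{k-1}d\tau\,d\sigma(u)$, where $d\sigma$ is the area measure of the unit sphere.
For a section $F$ of $\I_S^{p-1}$ near $\overline U$, with image $f$, we get
\begin{equation}\label{eq:polar}
|F|^2e^{-\Phi}\,dV_{U_x}=P(\tau,u,x)\,d\tau\,d\sigma(u),\qquad
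P:=\tfrac12\,\tau^{1-p}|F|^2\,a\,e^{-\phi-(p+k-2)\gamma}.
\end{equation}
By Taylor's formula, $\tau^{1-p}|F|^2=|f_x(u)|^2+O(\sqrt\tau)$ uniformly.
So $P$ is bounded and continuous up to $\tau=0$, where it depends on $F$ only through $f_x$.
In particular $|F|^2e^{-\Phi}$ is integrable on $U$.

Take $F=f_x$ and substitute $\tau=e^ts$. The integral in \eqref{eq:metric} becomes
$$\iint_{\{1<se^\gamma<e\}}P(e^ts,u,x)\,e^{-\gamma}\,\frac{ds}{s}\,d\sigma(u),\qquad \gamma=\gamma(\sqrt{e^ts}\,u,x).$$
Here $s$ stays in a fixed compact subset of $(0,\infty)$, and $\gamma\to\gamma(x)$ as $t\to-\infty$.
By dominated convergence the limit exists, and
\begin{equation}\label{eq:formula}
|f_x|^2_{J^{(p-1)}}=e^{-\gamma(x)}\int_{|u|=1}P(0,u,x)\,d\sigma(u).
\end{equation}
This is $\int|f_x(u)|^2d\sigma(u)$ times a positive continuous function of $x$, so it is a continuous Hermitian metric.

Next let $\chi\in C_c(U)$ and substitute $\tau=s/j$ in \eqref{eq:polar}. The expression under the limit in (2) becomes
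$$\int_{S\cap U}\int_{|u|=1}\int_0^{j\tau_0}(\chi P)(s/j,u,x)\Bigl(1-\frac{se^\gamma}{j}\Bigr)^j ds\,d\sigma(u)\,dV_S(x).$$
The integrand is bounded by $Ce^{-cs}$, with $C,c>0$ independent of $j$, and it tends to $\chi(x)P(0,u,x)\exp(-se^{\gamma(x)})$.
Dominated convergence and \eqref{eq:formula} give the formula in (2) for such $\chi$.
Its left side does not involve coordinates and $\chi$ is arbitrary, so the metric does not depend on the chart. This proves (1).
If $\chi$ is supported off $S$, then $j(1-e^G)^j\to0$ uniformly on its support, and both sides in (2) vanish.
A partition of unity now gives (2) in general.

For (3), let $h\in A^2(W,\Phi+G)$ and $U\subset W$. Expand $h=\sum_\ell h_\ell(z',x)$ with $h_\ell$ homogeneous of degree $\ell$ in $z'$.
On $U$ the weight $e^{-\Phi-G}$ is comparable to $\tau^{-(p+k-1)}$, and the $h_\ell$ are orthogonal on each sphere $\{|z'|^2=\tau\}$. Hence
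$$\int_0^{\tau_0}\int_{S\cap U}\int_{|u|=1}\tau^{\ell-p}\,|h_\ell(u,x)|^2\,d\sigma\,dV_S\,d\tau<\infty$$
for every $\ell$, which forces $h_\ell=0$ when $\ell<p$.
\end{proof}

\section{Extension of jets with optimal constant}

Since $H^1(D,\I_S^p)=0$ by Cartan's Theorem B, the given section $f$ is the image of some $F^\circ\in H^0(D,\I_S^{p-1})$.
Fix a pseudoconvex open set $\Omega\Subset D$. Put $\rho:=e^G$ and, for integers $j\geq0$,
$$N_j(F):=\int_\Omega|F|^2(1-\rho)^je^{-\Phi}\,d\lambda.$$
As $\sup_\Omega\rho<1$, the $N_j^{1/2}$ are equivalent Hilbert norms on $A^2(\Omega,\Phi)$.
Consider the affine space of extensions
$$E:=\{F\in A^2(\Omega,\Phi):F-F^\circ\in H^0(\Omega,\I_S^p)\}.$$
It contains $F^\circ|_\Omega$ by Proposition \ref{prop:local} (2).
It is closed, because convergence in norm implies locally uniform convergence, and the latter preserves vanishing to order $p$ along $S$.
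So $N_j$ attains its minimum $m_j$ on $E$ at a function $F_j$.

By Proposition \ref{prop:local} (3) and $G<0$, adding an element of $A^2(\Omega,\Phi+G)$ to $F_j$ keeps it in $E$. Minimality therefore gives
\begin{equation}\label{eq:orth}
\int_\Omega F_j\,\overline h\,(1-\rho)^je^{-\Phi}\,d\lambda=0\qquad\text{for all }h\in A^2(\Omega,\Phi+G).
\end{equation}

\subsection{Monotonicity of the minimal integrals}

We use H\"ormander's estimate for smooth weights, in the following standard form.

\begin{theorem}[\cite{Hor}, {\cite[Th\'eor\`eme 4.1]{Dem1}}]\label{thm:hormander}
Let $\Psi$ be smooth and strictly plurisubharmonic on a pseudoconvex open set $\Omega\subset\C^n$.
Let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form, and $H\geq0$ a continuous function with $i\,\overline\alpha\wedge\alpha\leq H\,i\partial\dbar\Psi$ and $\int_\Omega He^{-\Psi}d\lambda<\infty$.
Then $\dbar w=\alpha$ has a solution with $\int_\Omega|w|^2e^{-\Psi}d\lambda\leq\int_\Omega He^{-\Psi}d\lambda$.
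\end{theorem}

\begin{lemma}\label{lem:key}
For every $j\geq1$ we have $j\,m_{j-1}\leq(j+1)\,m_j$.
\end{lemma}

\begin{proof}
Write $F=F_j$ and set
$$v:=\frac{\rho}{1-\rho}\,F,\qquad\Psi:=\Phi+G-(j+1)\log(1-\rho).$$
Thus $e^{-\Psi}=\rho^{-1}(1-\rho)^{j+1}e^{-\Phi}$.
We claim that there is a holomorphic function $h$ on $\Omega$ with
\begin{equation}\label{eq:dist}
\int_\Omega|v-h|^2e^{-\Psi}\,d\lambda\leq\frac{N_{j-1}(F)}{j+1}.
\end{equation}

If $\Phi$ and $G$ were smooth, with $\Phi$ strictly plurisubharmonic, we would have
$$\dbar v=\frac{\rho F}{(1-\rho)^2}\,\dbar G,\qquad
i\partial\dbar\Psi\geq\frac{(j+1)\rho}{(1-\rho)^2}\,i\partial G\wedge\dbar G.$$
Theorem \ref{thm:hormander} would then apply to $\alpha=\dbar v$ with
$$H=\frac{\rho\,|F|^2}{(j+1)(1-\rho)^2},\qquad He^{-\Psi}=\frac{|F|^2(1-\rho)^{j-1}e^{-\Phi}}{j+1},$$
and $h=v-w$ would satisfy \eqref{eq:dist}.
This computation uses nothing about $F$ except that it is holomorphic.
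So we keep $F$ fixed and apply it to smooth approximations $G_\varepsilon\searrow G$ and $\Phi_\varepsilon\searrow\Phi$ near $\overline\Omega$, obtained by convolution and by adding $\varepsilon|z|^2$ to the second.
With $v_\varepsilon$ and $\Psi_\varepsilon$ defined accordingly, we get holomorphic functions $h_\varepsilon$ such that
$$\int_\Omega|v_\varepsilon-h_\varepsilon|^2e^{-\Psi_\varepsilon}d\lambda
\leq\frac1{j+1}\int_\Omega|F|^2(1-e^{G_\varepsilon})^{j-1}e^{-\Phi_\varepsilon}d\lambda\leq\frac{N_{j-1}(F)}{j+1}.$$
For small $\varepsilon$ we have $\Psi_\varepsilon\leq C$ and $|v_\varepsilon|\leq C|F|$ on $\Omega$, with $C$ independent of $\varepsilon$.
Hence the $h_\varepsilon$ are bounded in $L^2(\Omega)$, and a subsequence converges locally uniformly to a holomorphic function $h$.
Fatou's lemma gives \eqref{eq:dist}.

Now we compute in $L^2(\Omega,e^{-\Psi}d\lambda)$. First,
$$\|v\|^2=\int_\Omega|F|^2\rho(1-\rho)^{j-1}e^{-\Phi}\,d\lambda=N_{j-1}(F)-N_j(F).$$
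This is finite, so \eqref{eq:dist} shows that $h$ lies in $A^2(\Omega,\Psi)$, which equals $A^2(\Omega,\Phi+G)$.
By \eqref{eq:orth},
$$\langle v,h\rangle=\int_\Omega F\,\overline h\,(1-\rho)^je^{-\Phi}\,d\lambda=0.$$
Therefore $\|v\|^2\leq\|v-h\|^2$, and \eqref{eq:dist} yields
$$N_{j-1}(F)-N_j(F)\leq\frac{N_{j-1}(F)}{j+1}.$$
We conclude that $j\,m_{j-1}\leq jN_{j-1}(F)\leq(j+1)N_j(F)=(j+1)\,m_j$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\chi\in C_c(D)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\Omega$.
By Lemma \ref{lem:key} and the minimality of $m_j$,
\begin{equation}\label{eq:chain}
m_0\leq2m_1\leq\cdots\leq(j+1)\,m_j\leq(j+1)\int_D\chi\,|F^\circ|^2(1-e^G)^je^{-\Phi}\,d\lambda.
\end{equation}
By Proposition \ref{prop:local} (2), the right side tends to $\int_S\chi|f|^2_{J^{(p-1)}}dV_S$ as $j\to\infty$.
Thus $F_0$ is an extension of $f$ to $\Omega$ with
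$$\int_\Omega|F_0|^2e^{-\Phi}\,d\lambda\leq\|f\|^2_{J^{(p-1)}}.$$

Let $\Omega$ run through an increasing sequence of pseudoconvex open sets that exhausts $D$.
Since $\Phi$ is locally bounded above, a subsequence of the corresponding functions $F_0$ converges locally uniformly to a holomorphic function $F$ on $D$.
Then $F-F^\circ\in H^0(D,\I_S^p)$, so $F$ is a section of $\I_S^{p-1}$ with image $f$. The required estimate follows from Fatou's lemma.
\end{proof}

\subsection{Arbitrary singularities}

The proof of Lemma \ref{lem:key} uses only \eqref{eq:orth}, the plurisubharmonicity of $\Phi$ and $G$, and $G<0$.
It therefore also gives the following known statement, which contains \cite[Theorem 1.1]{Hos2} and follows from \cite[Theorem 1.3]{XZ}.
Here $\I(\Phi+G)$ is the sheaf of holomorphic germs $h$ with $|h|^2e^{-\Phi-G}$ locally integrable.

\begin{theorem}
Let $\Phi$ and $G<0$ be any plurisubharmonic functions, not identically $-\infty$, on a pseudoconvex domain $D\subset\C^n$, and let $F^\circ\in A^2(D,\Phi)$.
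Then there is a holomorphic function $F$ on $D$ with $F-F^\circ\in H^0(D,\I(\Phi+G))$ and
$$\int_D|F|^2e^{-\Phi}\,d\lambda\leq\limsup_{r\to0}M(r),\qquad M(r):=\frac1r\int_{\{e^G<r\}}|F^\circ|^2e^{-\Phi}\,d\lambda.$$
\end{theorem}

\begin{proof}
Replace $\I_S^p$ by $\I(\Phi+G)$ in the definition of $E$.
Sections of this ideal sheaf are closed under locally uniform convergence \cite{GR}, so the $F_j$ exist and satisfy \eqref{eq:orth}.
As in \eqref{eq:chain}, and by Fubini's theorem,
$$m_0\leq(j+1)\int_D|F^\circ|^2(1-e^G)^je^{-\Phi}\,d\lambda=\int_0^1j(j+1)\,r(1-r)^{j-1}M(r)\,dr.$$
The kernel $j(j+1)r(1-r)^{j-1}$ has integral $1$. On each interval $[\delta,1]$ with $\delta>0$, it tends to $0$ uniformly and $M$ is bounded.
Hence $m_0\leq\limsup_{r\to0}M(r)$, and we finish by exhausting $D$ as before.
\end{proof}

\end{document}
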